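\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sS}{\mathbb{S}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}_3}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the blowup rates of the Ball-Majumdar potential
and its gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ball-Majumdar potential is a singular bulk energy for nematic liquid
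crystals that confines the eigenvalues of the $Q$-tensor to $(-1/3,2/3)$.
Lu, Xu and Zhang found the rates at which this potential and its gradient blow
up at the boundary of that range. We give a short proof of both results, valid
for every physical $Q$-tensor and with better constants. The lower bound for
the potential comes from the volume of an ellipsoid, and both bounds for the
gradient come from integration by parts on the sphere. No estimate of the
partition function is needed.
\end{abstract}

\section{Introduction}

The rod-like molecules of a nematic liquid crystal tend to align with one
another, while their positions remain disordered. Mean field theory records
their orientations $\n=(n_1,n_2,n_3)=(x,y,z)$ by a probability density $\rho$
on the unit sphere $\sS$. The Landau-de Gennes theory keeps only an element of
\[
  \Q=\{Q\in\RR^{3\times3}\mid Q^T=Q,\ \tr Q=0\},
\]
a space that we equip with the inner product $Q:Q'=\tr(QQ')$ and its norm
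$|\cdot|$. The densities compatible with a given $Q\in\Q$ form the set
\[
  \A_Q=\Big\{\rho\geq0\ \Big|\ \rho(\n)=\rho(-\n),\ \int_{\sS}\rho\,\ud S=1,\
  \int_{\sS}\n\otimes\n\,\rho\,\ud S=Q+\tfrac13\II\Big\}.
\]
Let $\lambda_1\leq\lambda_2\leq\lambda_3$ be the eigenvalues of $Q$.
Throughout the paper we write
\[
  m_i=\lambda_i+\tfrac13,\qquad\text{so that}\quad
  m_1\leq m_2\leq m_3,\quad m_1+m_2+m_3=1.
\]
The tensor $Q$ is called physical if all $\lambda_i$ lie in $(-1/3,2/3)$, or
equivalently if $m_1>0$. The potential of Ball and Majumdar \cite{BM10} is
\begin{equation}\label{def-f}
  f(Q)=\inf_{\rho\in\A_Q}\int_{\sS}\rho\ln\rho\,\ud S
\end{equation}
for physical $Q$, and $+\infty$ otherwise. Its gradient within $\Q$, which is
the traceless part of $\partial f/\partial Q$, is denoted by $\nabla_{\Q}f$.

The growth of $f$ and $\nabla_{\Q}f$ as $m_1\to0$ enters the regularity theory
of energy minimizers \cite{EKT16} and of gradient flows \cite{LLX20,LX26}. It
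was determined by Lu, Xu and Zhang \cite[Theorems 1.1 and 1.2]{LXZ20}, who
showed that for some small $\delta_0,\eps_0>0$ and all physical $Q$,
\begin{align}
  &f(Q)\leq-\ln(8\sqrt3)-\tfrac12\ln(m_1m_2),\label{old-upper}\\
  &f(Q)\geq C_0-\tfrac12\ln(m_1m_2)
     &&\text{if }m_2<\delta_0,\label{old-lower}\\
  &C_1/m_1\leq|\nabla_{\Q}f(Q)|\leq C_2/m_1
     &&\text{if }m_1<\eps_0.\label{old-gradient}
\end{align}
Their constants are $C_0=\ln16-8\ln\pi-\pi^5/16$ and
\begin{equation}\label{old-constants}
  C_1=\frac{\sqrt3}{9\sqrt{2\pi}\,e}\,\inf_{\xi\geq0}\frac{h(\xi)}{h(\xi/2)},
  \qquad
  C_2=\sqrt{6\pi}\,e\,\sup_{\xi\geq0}\frac{h(\xi/4)}{h(\xi/2)},
\end{equation}
where $h(\xi)=e^{-\xi}\mathrm{I}_0(\xi)$ and $\mathrm{I}_0$ is the modified
Bessel function of order zero.

The earlier proofs of \eqref{old-lower} and \eqref{old-gradient} that we know
of all estimate the partition function
$Z=\int_{\sS}\exp(\mu_1x^2+\mu_2y^2+\mu_3z^2)\,\ud S$ or its derivatives. In
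\cite{LXZ20} one first shows that the Lagrange multipliers of \eqref{def-f}
are large, and then bounds these integrals separately for each of the two
results. Liu and Xu \cite[Section 2.1]{LX26} shortened the proof of
\eqref{old-lower}: they pass to the dual problem, bound $Z$ in spherical
coordinates and optimize over the multipliers. This gives the constant
$-1-3\ln\pi$ and does not use the smallness of $m_2$. Shi, Wu, Zhang and Zhang
\cite{SWZZ26} used expansions of Bessel functions to prove that
$f+\frac12\ln(m_1m_2m_3)$ is Lipschitz, which gives both rates, and Wu, Zhang
and Zhang \cite{WZZ26} extended this to all dimensions by contour integration.

Here we obtain \eqref{old-upper}--\eqref{old-gradient} with no estimate of
$Z$, no special functions and no division into regimes. We begin with the
potential itself.

\begin{theorem}\label{thm-f}
Every physical $Q$-tensor satisfies
\begin{equation}\label{new-f}
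  -\ln(12\sqrt3\,\pi)-\frac12\ln(m_1m_2m_3)\leq f(Q)
  \leq-\ln24-\frac12\ln(m_1m_2).
\end{equation}
\end{theorem}

\begin{remark}
Since $24>8\sqrt3$, $m_3<1$ and $-\ln(12\sqrt3\,\pi)>-4.2>-1-3\ln\pi>C_0$,
Theorem \ref{thm-f} contains \eqref{old-upper}, \eqref{old-lower} and the
bound of \cite{LX26}. The lower bound is attained at $Q=0$, where
$f=-\ln(4\pi)$.
\end{remark}

The second theorem concerns the gradient.

\begin{theorem}\label{thm-gradient}
Every physical $Q$-tensor satisfies
\begin{equation}\label{new-gradient}
  \frac{1}{2\sqrt2}\,\frac{m_3-m_1}{m_1}\leq|\nabla_{\Q}f(Q)|
  \leq\frac{5}{\sqrt6}\,\frac{m_3-m_1}{m_1}.
\end{equation}
\end{theorem}

\begin{remark}
If $m_1<1/4$, then $m_3\geq(1-m_1)/2$ gives $1/8<m_3-m_1<1$, and hence
\[
  0.04<m_1|\nabla_{\Q}f(Q)|<2.05.
\]
Taking $\xi=0$ in \eqref{old-constants} shows that $C_1<0.03$ and $C_2>11$.
Thus Theorem \ref{thm-gradient} contains \eqref{old-gradient}, with
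$\eps_0=1/4$.
\end{remark}

\begin{remark}
The ingredients have the following sources. The test density for the upper
bound in \eqref{new-f} is that of \cite{LXZ20}. We only shorten the
computation, in which the constant $24$ is already implicit. The lower bound
adapts to the sphere the classical proof that Gaussians maximize entropy at
fixed covariance; see \cite{LYZ04} for related moment-entropy inequalities.
Its comparison function is, up to a factor, the angular central Gaussian
density \cite{Ty87}, which serves in \cite{KGM18} as an envelope for sampling
densities of the form \eqref{bingham}. Integration by parts along rotations is
a familiar tool for such densities. Geng and Wang \cite{GW19} use it to derive
moment identities and inequalities, and \eqref{gap} is a form of a known
relation between second and fourth moments (cf.\ \cite[(3.17)]{CXZ26}). The
step we have not seen elsewhere is to combine \eqref{gap} with the comparison
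\eqref{five}, which yields both halves of \eqref{new-gradient} at once.
\end{remark}

Section 2 derives Theorem \ref{thm-f} directly from the definition
\eqref{def-f}. Section 3, which can be read independently, proves
Theorem \ref{thm-gradient}. Rotating a density preserves its entropy, so in
both sections we take $Q=\diag(\lambda_1,\lambda_2,\lambda_3)$.

\section{Blowup rate of $f$}

\subsection{Proof of the upper bound}

\begin{proof}
Write $\n=(x,\sqrt{1-x^2}\sin\phi,\sqrt{1-x^2}\cos\phi)$, so that
$\ud S=\ud x\,\ud\phi$. Put $a=\sqrt{3m_1}\leq1$. For $0<b\leq\pi/2$, let
$\rho$ be the uniform probability density on the union of
$\{|x|<a,\ |\phi|<b\}$ and its antipodal image. This set has area $8ab$ and is
symmetric in each coordinate plane. Hence the mixed second moments of $\rho$
vanish, while
\[
  \int_{\sS}x^2\rho\,\ud S=\frac{a^2}{3}=m_1,\qquad
  \int_{\sS}y^2\rho\,\ud S=\frac{1-m_1}{b}\int_0^b\sin^2\phi\,\ud\phi
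  \leq\frac{b^2}{3}.
\]
The latter moment is continuous in $b$, tends to $0$ as $b\to0$, and equals
$(1-m_1)/2\geq m_2$ at $b=\pi/2$. Choose $b$ so that it equals $m_2$. Then
$\rho\in\A_Q$ and $b\geq\sqrt{3m_2}$, so
$f(Q)\leq-\ln(8ab)\leq-\ln(24\sqrt{m_1m_2})$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}
Let $q=x^2/m_1+y^2/m_2+z^2/m_3$. The ellipsoid $\{q\leq1\}\subset\RR^3$ has
semi-axes $\sqrt{m_i}$, and its radius in the direction $\n$ is
$q(\n)^{-1/2}$. Its volume is therefore
\[
  \frac13\int_{\sS}q^{-3/2}\,\ud S=\frac{4\pi}{3}\sqrt{m_1m_2m_3}.
\]
Every $\rho\in\A_Q$ has $\int_{\sS}q\rho\,\ud S=3$. Applying Jensen's
inequality to each of the two terms below, we get
\begin{align*}
  -\int_{\sS}\rho\ln\rho\,\ud S
  &=\int_{\{\rho>0\}}\rho\ln\frac{q^{-3/2}}{\rho}\,\ud S
    +\frac32\int_{\sS}\rho\ln q\,\ud S\\
  &\leq\ln\big(4\pi\sqrt{m_1m_2m_3}\big)+\frac32\ln3
  =\ln\big(12\sqrt3\,\pi\sqrt{m_1m_2m_3}\big).\qedhere
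\end{align*}
\end{proof}

\section{Blowup rate of $\nabla_{\Q}f$}

We quote two standard qualitative facts, the same two from which \cite{LXZ20}
starts. First, $f$ is smooth on the open set of physical tensors
\cite{FRSZ14,Ta16}. Second, for diagonal physical $Q$ the infimum in
\eqref{def-f} is attained at a density
\begin{equation}\label{bingham}
  \rho_Q=Z^{-1}\exp(\mu_1x^2+\mu_2y^2+\mu_3z^2),\qquad\mu_1+\mu_2+\mu_3=0,
\end{equation}
with real $\mu_i$; see \cite{BM10} and \cite[Proposition 2.1]{LWZ15}. We set
$B=\diag(\mu_1,\mu_2,\mu_3)\in\Q$ and $\av{g}=\int_{\sS}g\rho_Q\,\ud S$, so
that $\av{n_i^2}=m_i$. The following formula is also well known, and we
include its proof.

\begin{lemma}\label{lemma-gradient}
$\nabla_{\Q}f(Q)=B$.
\end{lemma}

\begin{proof}
For physical $Q'$ and $\rho\in\A_{Q'}$, Jensen's inequality gives
\begin{equation}\label{gibbs}
  \int_{\sS}\rho\ln\rho\,\ud S\geq\int_{\sS}\rho\ln\rho_Q\,\ud S=B:Q'-\ln Z,
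\end{equation}
with equality for $\rho=\rho_Q$. So $Q'\mapsto f(Q')-B:Q'$ has a minimum at
$Q$, and its gradient vanishes there.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemma-moments}
We have $\mu_1\leq\mu_2\leq\mu_3$ and
\begin{gather}
  m_j-m_i=2(\mu_j-\mu_i)\av{n_i^2n_j^2},\qquad1\leq i,j\leq3,\label{gap}\\
  \av{x^2z^2}\leq m_1\leq5\av{x^2z^2}.\label{five}
\end{gather}
\end{lemma}

\begin{proof}
For $i\neq j$ the vector field $n_j\partial_i-n_i\partial_j$ generates
rotations of $\sS$, so the derivative of a smooth function along it has
integral zero. For the function $g\rho_Q$, with $g$ a polynomial, this says
\begin{equation}\label{parts}
  \av{n_j\partial_ig-n_i\partial_jg}=2(\mu_j-\mu_i)\av{n_in_jg}.
\end{equation}
The choice $g=n_in_j$ gives \eqref{gap}. Since $\av{n_i^2n_j^2}>0$, the
$\mu_i$ are ordered like the $m_i$. Next take $g=x^3z$ with $(i,j)=(1,3)$, and
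$g=x^2yz$ with $(i,j)=(2,3)$:
\begin{align*}
  3\av{x^2z^2}-\av{x^4}&=2(\mu_3-\mu_1)\av{x^4z^2}\geq0,\\
  \av{x^2z^2}-\av{x^2y^2}&=2(\mu_3-\mu_2)\av{x^2y^2z^2}\geq0.
\end{align*}
As $m_1=\av{x^4}+\av{x^2y^2}+\av{x^2z^2}$, this proves \eqref{five}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gradient}]
By \eqref{gap} with $(i,j)=(1,3)$ and \eqref{five},
\[
  \frac{m_3-m_1}{2m_1}\leq\mu_3-\mu_1\leq\frac{5(m_3-m_1)}{2m_1}.
\]
Because $B$ is traceless, $|B|^2=\frac12(\mu_3-\mu_1)^2+\frac32\mu_2^2$ and
$3|\mu_2|=|(\mu_2-\mu_1)-(\mu_3-\mu_2)|\leq\mu_3-\mu_1$. Hence
\begin{equation}\label{norm}
  \sqrt{1/2}\,(\mu_3-\mu_1)\leq|B|\leq\sqrt{2/3}\,(\mu_3-\mu_1).
\end{equation}
These two displays and Lemma \ref{lemma-gradient} give \eqref{new-gradient}.
\end{proof}

Both theorems are now proved. We close with two by-products of the argument.

\begin{remark}
Neither constant in \eqref{new-gradient} can be improved. By \eqref{gibbs},
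every density of the form \eqref{bingham} is optimal for its own $Q$-tensor,
so we may prescribe $B$. For $B=\diag(-t,-t,2t)$ the right inequality in
\eqref{norm} is an equality, and $\av{x^2z^2}/m_1\to1/5$ as $t\to0^+$, since
$\rho_Q$ becomes uniform. For $B=\diag(-t,0,t)$ the left one is an equality,
and $\av{x^2z^2}/m_1\to1$ as $t\to\infty$, since the probability density
$x^2\rho_Q/m_1$ concentrates at $(0,0,\pm1)$.
\end{remark}

\begin{remark}
Formula \eqref{parts} also gives the three-dimensional Lipschitz theorem of
\cite{SWZZ26}, with an explicit constant. Put $\nu_i=\mu_3-\mu_i\geq0$ and
$V=\nu_1x^2+\nu_2y^2$. Summing \eqref{gap} over $j$ gives
\[
  w_i:=\nu_i-\frac{1}{2m_i}+\frac32=\frac{\av{Vn_i^2}}{m_i}\geq0,
  \qquad1\leq i\leq3.
\]
Let $P(x,y)$ be a homogeneous polynomial of degree $d$. Adding \eqref{parts}
for $g=xzP$, $(i,j)=(1,3)$ and for $g=yzP$, $(i,j)=(2,3)$, we find
\[
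  (d+3)\av{z^2P}=\av{P}+2\av{Vz^2P}.
\]
For $i=1,2$, the choices $P=Vn_i^2$ and $P=n_i^2$ yield in turn
$\av{Vn_i^2}\leq7\av{Vz^2n_i^2}\leq14m_i$. Also $w_3\leq1$, because $\nu_3=0$.
So all $w_i$ lie in $[0,14]$. By Lemma \ref{lemma-gradient}, the gradient of
$f(Q)+\frac12\ln\det(Q+\frac13\II)$ is the traceless part of
$-\diag(w_1,w_2,w_3)$. As in \eqref{norm}, its norm is at most
$14\sqrt{2/3}<12$ throughout the convex set of physical tensors.
\end{remark}

\end{document}
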